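\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The matrix-valued Pr\'ekopa theorem]{A one-variable proof of the matrix-valued Pr\'ekopa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Raufi's theorem that log concavity in the sense of Nakano passes to marginals. For an integral over a compact interval, the theorem follows from an explicit identity, proved by the product rule. The general case follows by iteration and a passage to the limit. No $L^2$-estimates, elliptic equations or complex analysis are used.
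\end{abstract}

\maketitle

\section{Introduction}
\noindent Marginals of log concave functions are log concave. This is a theorem of Pr\'ekopa, \cite{P}, from 1973.

\begin{thm}\label{thm:P}
If $\varphi$ is a convex function on $\R^n_y\times\R^m_t$, then
$$t\mapsto-\log\int_{\R^n}e^{-\varphi(y,t)}dV(y)$$
is a convex function on $\R^m$.
\end{thm}

Raufi, \cite{Ra}, extended this to the case where $e^{-\varphi}$ is replaced by a positive definite matrix, and our aim is to give a short proof of his extension. We first recall his definitions. We write $\partial_j=\partial/\partial x_j$, $(u,v)_g=v^*gu$ and $\|u\|_g^2=u^*gu$.

\begin{df}
A \textit{metric} on an open subset of $\R^d$ is a twice differentiable function $g$ whose values are positive definite hermitian $r\times r$ matrices. Its curvature matrices are $\Theta^g_{jk}:=\partial_k(g^{-1}\partial_jg)$.
\end{df}

\begin{df}
A metric $g$ is \textit{log concave in the sense of Nakano} on a set if, at each point of the set,
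\begin{equation}\label{eq:N}
N_g(u):=\sum_{j,k=1}^d\big(\Theta^g_{jk}u_j,u_k\big)_g\leq0\quad\text{for all }u=(u_1,\ldots,u_d)\in(\C^r)^d.
\end{equation}
\end{df}

For $r=1$ this says that the Hessian of $\log g$ is negative semidefinite. The result to be proved is the following, (\cite{Ra}, Theorem 1.2).

\begin{thm}\label{thm:main}
Let $g$ be a metric on $\R^n_y\times\R^m_t$ which is log concave in the sense of Nakano, and suppose that
$$\tilde g(t):=\int_{\R^n}g(y,t)dV(y)$$
converges for every $t$. Then $\tilde g$ is log concave in the sense of Nakano: it satisfies (\ref{eq:N}) at every point where it is twice differentiable.
\end{thm}

The existence of the second derivatives of $\tilde g$ is tacit in \cite{Ra}, while \cite{DZ} and \cite{DHJ} assume that $\tilde g$ is of class $C^2$. Some such proviso is unavoidable, since these derivatives may fail to exist even for a smooth scalar $g$, (example \ref{ex:1}). In the sense of distributions the conclusion holds with no proviso, (remark \ref{rem:dist}).

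Several proofs of Theorem \ref{thm:main} are known. The original one combines a vector-valued Paley--Wiener theorem with the positivity of a direct image bundle, which comes from H\"ormander's estimates for $\bar\partial$. Cordero-Erausquin, \cite{C}, found a real-variable proof in the spirit of Brascamp and Lieb, \cite{BL}. It goes through a variance inequality for matrix weights, obtained from a Bochner formula and regularity theory for an elliptic system. Deng and Zhang, \cite{DZ}, use that inequality, as an $L^2$-estimate for $d$, together with a converse to it. Related arguments cover convex domains, \cite{DHJ}, and flat bundles over manifolds, \cite{HJQ}. All of these proofs rest on an $L^2$-estimate in several variables.

Our proof uses instead two facts from calculus. The first is a formula for the curvature of an integral over an interval.

\begin{thm}\label{thm:one}
Let $g$ be a $C^2$ metric on $\R_y\times\R^m_t$, let $-\infty<a<b<\infty$, and set $G(t):=\int_a^bg(y,t)dy$. For each $t\in\R^m$ and $u\in(\C^r)^m$ there is a $C^1$ function $v:[a,b]\to\C^r$ such that, at $t$,
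\begin{equation}\label{eq:one}
N_G(u)=\int_a^b\Big(N_g(v,u)-\|v'\|_g^2\Big)dy.
\end{equation}
In particular, if $g$ is Nakano log concave on $[a,b]\times\{t\}$, then $G$ is Nakano log concave at $t$.
\end{thm}

Here $(v,u)$ is the $(m+1)$-tuple that assigns $v(y)$ to the variable $y$, and $u_j$ to $t_j$. The second fact is that (\ref{eq:N}) survives pointwise limits.

\begin{thm}\label{thm:lim}
Let $g_\nu$ be Nakano log concave $C^2$ metrics on an open ball $U\subset\R^m$, converging pointwise to a function $g$ with positive definite values. Then $g$ satisfies (\ref{eq:N}) at every point where it is twice differentiable.
\end{thm}

These combine in the obvious way. Applying Theorem \ref{thm:one} $n$ times handles integration over a cube, and Theorem \ref{thm:lim} lets the cube grow to $\R^n$. In this way no improper integral is ever differentiated, so nothing has to be known about the derivatives of $g$ at infinity.

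Let us finally say where the ideas come from. Integrating out one variable at a time is a classical device for Theorem \ref{thm:P}. For $r=m=1$, formula (\ref{eq:one}) and the choice of $v$ are essentially due to Ball, Barthe and Naor, \cite{BBN}, who used them to study the Fisher information of a marginal. In that case, with $u=1$, the function $v$ is the velocity of the monotone transport between the probability densities $g(\cdot,t)/G(t)$. Our observation is that their formula has a counterpart for matrices and tuples of vectors, in which exactly the Nakano form appears. For increasing sequences with a $C^2$ limit, results like Theorem \ref{thm:lim} have been proved by $L^2$-methods, (see \cite{I} and \cite{LXYZ} in the complex setting, and \cite{HJQ} in the real one). Here it is deduced from the convergence of gradients of convex functions.

\section{An example and elementary properties of metrics}
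\noindent We start with the example that explains the wording of Theorem \ref{thm:main}. It is not used in the proofs.

\begin{ex}\label{ex:1}
Let $r=n=m=1$ and $g=e^{-\varphi}$, where
$$\varphi(y,t)=y^2+\sqrt{t^2+e^{-2y^2}}=\sup_{\alpha^2+\beta^2\leq1,\ \beta\geq0}\big(y^2+\alpha t+\beta e^{-y^2}\big).$$
Then $\varphi$ is smooth, and it is convex because $(e^{-y^2})''\geq-2$. As $t\to0$,
$$0\leq\frac{g(y,0)-g(y,t)}{t^2}\longrightarrow\frac12\exp\big(-e^{-y^2}\big)\geq\frac1{2e}.$$
By Fatou's lemma $(\tilde g(0)-\tilde g(t))/t^2\to\infty$, so the even function $\tilde g$ is not twice differentiable at the origin.
\end{ex}

Next we rewrite the form $N_g$. Put
$$A_g(u):=\sum_{j,k=1}^du_k^*(\partial_j\partial_kg)u_j,\qquad B_g(u):=\Big\|\sum_{j=1}^d(\partial_jg)u_j\Big\|^2_{g^{-1}}.$$
We let $\partial_0$ denote the identity operator, and for $w\in\R^d$ we write $\partial_w=\sum_{j=1}^dw_j\partial_j$.

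\begin{prop}\label{prop:1}
Let $g$ be a metric on a convex open subset of $\R^d$, and let $u\in(\C^r)^d$.\vspace{0.1cm}\\
(i) $N_g(u)=A_g(u)-B_g(u)$.\vspace{0.1cm}\\
(ii) If $u_0\in\C^r$ satisfies $\sum_{j=0}^d(\partial_jg)u_j=0$ at some point, then at that point
$$N_g(u)=\sum_{j,k=0}^du_k^*(\partial_j\partial_kg)u_j.$$
(iii) If $g$ is Nakano log concave, then $\partial_w^2g\leq(\partial_wg)g^{-1}(\partial_wg)$ for all $w\in\R^d$, and $\xi^*g^{-1}\xi$ is a convex function for all $\xi\in\C^r$.
\end{prop}

\begin{proof}
Part (i) follows from $g\Theta^g_{jk}=\partial_j\partial_kg-(\partial_kg)g^{-1}(\partial_jg)$.

In (ii) we have $\sum_{j\geq1}(\partial_jg)u_j=-gu_0$. Hence $B_g(u)=\|u_0\|_g^2$, and the terms with $j=0$ or $k=0$ add up to $\|u_0\|_g^2-2\|u_0\|_g^2=-B_g(u)$. The other terms add up to $A_g(u)$.

The inequality in (iii) comes from (i) with $u_j=w_j\xi$. It gives
\[\partial_w^2(g^{-1})=g^{-1}\big(2(\partial_wg)g^{-1}(\partial_wg)-\partial_w^2g\big)g^{-1}\geq0.\qedhere\]
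\end{proof}

Parts (i) and (iii) are standard. The latter reflects the duality between Griffiths positivity and negativity, (compare \cite{Ra}, section 2).

\section{The proof of Theorem \ref{thm:one}}
\noindent Fix $t$ and $u$. Primes denote derivatives in $y$, and $\partial_j=\partial/\partial t_j$ for $j\geq1$. Since $[a,b]$ is compact, $G$ is a $C^2$ metric and can be differentiated under the integral sign. Let $u_0:=-G^{-1}\sum_{j=1}^m(\partial_jG)u_j$, evaluated at $t$, and set
$$f(y):=\sum_{j=0}^m(\partial_jg)u_j,\qquad q(y):=\sum_{j,k=0}^mu_k^*(\partial_j\partial_kg)u_j.$$
By the choice of $u_0$, and Proposition \ref{prop:1} (ii) applied to $G$,
$$\int_a^bf\,dy=0,\qquad\int_a^bq\,dy=N_G(u).$$
Now define
$$v(y):=-g(y,t)^{-1}\int_a^yf(s)ds.$$
Then $v(a)=v(b)=0$, and $(gv)'+f=0$, that is,
$$g(u_0+v')+g'v+\sum_{j=1}^m(\partial_jg)u_j=0.$$
Thus Proposition \ref{prop:1} (ii) also applies to $g$ and the tuple $(v,u)$, with $u_0+v'$ in the role of $u_0$. Sorting the terms by their degree in $v$, we get
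\begin{align*}
N_g(v,u)&=q+2\Re\big(v'^*f+v^*f'\big)+\big(v'^*gv'+2\Re(v'^*g'v)+v^*g''v\big)\\
&=q+\|v'\|_g^2+\big(2\Re(v^*f)+v^*g'v\big)'.
\end{align*}
The last term integrates to zero over $[a,b]$, since $v$ vanishes at both endpoints. This proves (\ref{eq:one}).\qed

\section{The proof of Theorem \ref{thm:lim}}
\noindent Fix $u$ and a point where $g$ is twice differentiable, say $0\in U$. We have $A_{g_\nu}\leq B_{g_\nu}$ on $U$, (dropping $u$ from the notation), and we must show that $A_g(0)\leq B_g(0)$.

We begin with $B$, which contains only first derivatives. For $\xi\in\C^r$, the functions $\psi_\nu:=\xi^*g_\nu^{-1}\xi$ are convex by Proposition \ref{prop:1} (iii), and tend to $\psi:=\xi^*g^{-1}\xi$. On an open convex set, convex functions with a finite pointwise limit converge locally uniformly, (\cite{Ro}, Theorem 10.8). Convexity also gives, for small $s>0$,
\begin{equation}\label{eq:quot}
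\frac{\psi_\nu(t)-\psi_\nu(t-se_j)}{s}\leq\partial_j\psi_\nu(t)\leq\frac{\psi_\nu(t+se_j)-\psi_\nu(t)}{s}.
\end{equation}
Letting first $(\nu,t)\to(\infty,0)$ and then $s\to0$, we find that $\partial_j\psi_\nu(t)\to\partial_j\psi(0)$ as $(\nu,t)\to(\infty,0)$. By polarization in $\xi$, both convergence statements hold for the matrices $g_\nu^{-1}$. They then hold for $g_\nu$, since inversion is smooth. Hence, given $\eta>0$,
\begin{equation}\label{eq:AB}
A_{g_\nu}(t)\leq B_{g_\nu}(t)\leq B_g(0)+\eta
\end{equation}
for all large $\nu$ and all $t$ in a fixed neighborhood of $0$.

The term $A$ is linear in the metric, so we can average it. Let $\rho\geq0$ be smooth, supported in the unit ball and of integral one, and put $\rho_\eps(t)=\eps^{-m}\rho(t/\eps)$. For small $\eps$, multiply (\ref{eq:AB}) by $\rho_\eps$, integrate by parts twice, and let $\nu\to\infty$. As $g_\nu\to g$ locally uniformly, this yields
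$$\sum_{j,k=1}^mu_k^*\Big(\int g\,\partial_j\partial_k\rho_\eps\,dV\Big)u_j\leq B_g(0)+\eta.$$
Write $g=T+o(|t|^2)$, where $T$ is the second order Taylor polynomial of $g$ at $0$. The contribution of $T$ to the integral is exactly $\partial_j\partial_kg(0)$. That of the remainder tends to zero with $\eps$, because $\int|\partial_j\partial_k\rho_\eps|dV=O(\eps^{-2})$. Thus $A_g(0)\leq B_g(0)+\eta$, and $\eta$ was arbitrary.\qed

\section{The proof of Theorem \ref{thm:main}}
\noindent Let $U\subset\R^m$ be any open ball, and suppose first that $g$ is of class $C^2$. Set
\begin{equation}\label{eq:cube}
G_\nu(t):=\int_{[-\nu,\nu]^n}g(y,t)dV(y).
\end{equation}
Integrate out $y_1,\ldots,y_n$ in turn, each time counting the remaining $y$-variables among the parameters. By Theorem \ref{thm:one}, the $i$:th step produces a $C^2$ metric which is Nakano log concave on $[-\nu,\nu]^{n-i}\times U$. So $G_\nu$ is Nakano log concave on $U$. Since $G_\nu\to\tilde g$ pointwise and $\tilde g$ is positive definite, Theorem \ref{thm:lim} finishes the proof.

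This settles the theorem for $C^2$ metrics, which is the setting of \cite{C} and \cite{DZ}. The definition in \cite{Ra} also allows discontinuous second derivatives, and to cover these we regularize.

\begin{lma}\label{lma:reg}
Let $g$ be a Nakano log concave metric on $\R^d$, let $K\subset\R^d$ be compact and let $\eta>0$. Then there is a smooth metric $h$ on $\R^d$ which is Nakano log concave on $K$ and satisfies $\|h-g\|<\eta$ there.
\end{lma}

\begin{proof}
We first check that the second derivatives of $g$ are also weak derivatives. Let $\psi=\xi^*g\xi$ and $w\in\R^d$. Since $g$ is $C^1$, Proposition \ref{prop:1} (iii) shows that $\partial_w^2\psi$ is bounded from above on any given ball, say by $C$. Along segments in this ball, $s\mapsto\partial_w\psi(x+sw)-Cs$ is then nonincreasing and uniformly bounded, so its derivative has uniformly bounded $L^1$-norm. An everywhere differentiable function with integrable derivative is the integral of that derivative, (\cite{Ru}, Theorem 7.21). By Fubini's theorem, $\partial_w^2\psi$ is therefore locally integrable, and is the weak derivative of $\partial_w\psi$ in the direction $w$. Polarization in $\xi$ and $w$ gives the claim.

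With $\rho_\eps$ a mollifier on $\R^d$ as in section 4, the smooth metrics $g_\eps:=g*\rho_\eps$ thus satisfy $A_{g_\eps}(u)=A_g(u)*\rho_\eps$, and so
$$N_{g_\eps}(u)\leq B_g(u)*\rho_\eps-B_{g_\eps}(u).$$
As $g$ is $C^1$, the right hand side is a hermitian form in $u$ whose coefficients tend to zero uniformly on $K$. Given $c>0$, it is hence at most $2c\sum_j\|u_j\|^2_{g_\eps}$ on $K$ when $\eps$ is small. The metric $h:=e^{-c|x|^2}g_\eps$ has $\Theta^h_{jk}=\Theta^{g_\eps}_{jk}-2c\delta_{jk}I$, so it is Nakano log concave on $K$. It remains to choose first $c$, and then $\eps$, small enough.
\end{proof}

For general $g$, apply the lemma with $K=[-\nu,\nu]^n\times\overline U$ and $\eta=\nu^{-n-1}$, and replace $g$ in (\ref{eq:cube}) by the resulting metric. On $U$ this changes $G_\nu$ by at most $2^n/\nu$, so the argument above applies unchanged. Theorem \ref{thm:main} is proved.\qed

\begin{remark}\label{rem:dist}
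The proof also gives a statement that needs no second derivatives of $\tilde g$. By (\ref{eq:quot}) and the argument following it, the first derivatives of the $G_\nu$ are locally uniformly bounded, and converge to those of $\tilde g$ wherever $\tilde g$ is differentiable. So $\tilde g$ is locally Lipschitz, and the derivatives converge almost everywhere. Dominated convergence in $A_{G_\nu}\leq B_{G_\nu}$ then shows that
$$\sum_{j,k=1}^m\int_{\R^m}(u_k^*\tilde gu_j)\,\partial_j\partial_k\chi\,dV\leq\int_{\R^m}B_{\tilde g}(u)\chi\,dV$$
for all $u\in(\C^r)^m$ and all test functions $\chi\geq0$. In other words, $\tilde g$ always satisfies (\ref{eq:N}) on $\R^m$ in the sense of distributions.
\end{remark}

\begin{thebibliography}{LXYZ}

\bibitem[BBN]{BBN} K. Ball, F. Barthe and A. Naor, \textit{Entropy jumps in the presence of a spectral gap}, Duke Math. J. \textbf{119} (2003), 41--63.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \textit{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

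\bibitem[C]{C} D. Cordero-Erausquin, \textit{On matrix-valued log-concavity and related Pr\'ekopa and Brascamp--Lieb inequalities}, Adv. Math. \textbf{351} (2019), 96--116.

\bibitem[DHJ]{DHJ} F. Deng, J. Hu and W. Jiang, \textit{Curvature positivity of invariant direct images of Hermitian vector bundles}, arXiv:2009.01173.

\bibitem[DZ]{DZ} F. Deng and X. Zhang, \textit{Characterization of curvature positivity of Riemannian metrics on flat vector bundles}, arXiv:2009.01741.

\bibitem[HJQ]{HJQ} G. Huang, W. Jiang and X. Qin, \textit{$L^2$-estimates on flat vector bundles and Pr\'ekopa's theorem}, arXiv:2501.05699.

\bibitem[I]{I} T. Inayama, \textit{Nakano positivity of singular Hermitian metrics and vanishing theorems of Demailly--Nadel--Nakano type}, arXiv:2004.05798.

\bibitem[LXYZ]{LXYZ} Z. Liu, B. Xiao, H. Yang and X. Zhou, \textit{Multiplier submodule sheaves and a problem of Lempert}, arXiv:2111.13452.

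\bibitem[P]{P} A. Pr\'ekopa, \textit{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[Ra]{Ra} H. Raufi, \textit{Log concavity for matrix-valued functions and a matrix-valued Pr\'ekopa theorem}, arXiv:1311.7343.

\bibitem[Ro]{Ro} R. T. Rockafellar, \textit{Convex Analysis}, Princeton University Press, 1970.

\bibitem[Ru]{Ru} W. Rudin, \textit{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
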